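\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\renewcommand{\paragraph}[1]{\bigskip\noindent\textbf{#1}\;}

\newcommand{\Games}{\mathbf{Games}}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\Wir}{\mathbf{Wir}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\intp}[1]{\llbracket #1\rrbracket}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\Ax}{\textup{(Ax)}}
\newcommand{\Sub}{\textup{(Sub)}}
\newcommand{\OL}{\textup{($O$-L)}}
\newcommand{\OR}{\textup{($O$-R)}}
\newcommand{\PL}{\textup{($P$-L)}}
\newcommand{\PR}{\textup{($P$-R)}}

\title{First-Order Causality by Cut Elimination}
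\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Mimram showed that the strategies recording dependencies between first-order
  quantifiers form a finitely presented monoidal category, generated by a
  qualitative bicommutative bialgebra and a dual on one side. His proof brings
  diagrams to canonical form by case analysis and rewriting. We give a short,
  self-contained proof which needs no rewriting system. A cut-elimination
  lemma, based on the interchange and zig-zag laws, shows that morphisms of the
  presented category can be decomposed one move at a time. One induction on the
  number of moves then shows that every morphism denotes a strategy, and that
  every strategy is denoted by exactly one morphism.
\end{abstract}

A proof of an implication between two prenex formulas receives some terms, its
eigenvariables, and supplies others, its witnesses. Recording which
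eigenvariables occur in which witnesses gives a directed graph on the
quantifiers, and this graph remains acyclic when the order of the two prefixes
is added to it. Mimram~\cite{mimram-lics} takes such graphs as the strategies of
a category $\Games$. His main theorem is that $\Games$ is presented by a finite
equational theory $\mathfrak G$. It follows that strategies are closed under
composition, which is not apparent from their definition.

The only proof of this theorem that we know of is Mimram's, outlined
in~\cite{mimram-lics} and developed in~\cite{mimram-08,mimram-mscs}. It uses
thirteen generators, among them three kinds of crossings. Derived equations
between the generators are established first. A case analysis then brings every
diagram to a precanonical form, a rewriting system turns precanonical forms into
canonical ones, and these are matched with strategies. The purpose of this paper
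is to replace those steps by a more direct argument.

\paragraph{Playing instead of rewriting.}
We read a morphism as a process with a finite row of registers. At each step, it
stores a received value, sends a stored value, or recomputes its registers by a
Boolean matrix. Two such processes can be run against each other, which amounts
to eliminating a cut. Since the generators are processes, so is every morphism
of the theory. Acyclicity plays no role in this part of the proof.

\paragraph{Remembering everything.}
A process may as well receive as early as possible and keep all that it has
received. Its only remaining freedom, once its strategy is fixed, is whether to
send first on the left or on the right when both are possible. One equation
shows that this choice does not matter. Six of the thirteen generators,
including two of the three crossings, are eliminated at the outset and never
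reappear.

\medskip
We fix notation and discuss the origins of the method in
Section~\ref{sec:pres}, and state the theory in Section~\ref{sec:alg}. The
classical case of relations is reproved in Section~\ref{sec:rel}, so that
nothing depends on the results of~\cite{mimram-lics}. Strategies are defined in
Section~\ref{sec:games} and the theorem is proved in Section~\ref{sec:main}.

\section{Presentations of monoidal categories}
\label{sec:pres}

\paragraph{Notation.}
All monoidal categories are strict, and they are not assumed to be symmetric.
The unit is $I$. The tensor product of objects and of morphisms is written by
juxtaposition, which binds more tightly than $\circ$, and an object also stands
for its identity. For $f:A\to A'$ and $g:B\to B'$, the \emph{interchange law}
thus reads $(A'g)\circ(fB)=fg=(fB')\circ(Ag)$.

An equational theory consists of atomic types, generators and relations. The
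category it generates has words of atomic types as objects. Its morphisms are
the composites of morphisms $UtV$, with $t$ a generator and $U,V$ words, taken
modulo the relations and the laws of monoidal categories. The theory
\emph{presents} any monoidal category equivalent to this one.

\paragraph{Normal forms and cuts.}
Mimram follows the method of canonical forms of Burroni~\cite{burroni} and
Lafont~\cite{lafont-circuits}. We follow instead Lambek's use of cut elimination
to describe free categories~\cite{lambek}, which Preller and Lambek applied to
free adjoints~\cite{preller-lambek}. Delpeuch~\cite{delpeuch} gives a
topological construction of the category obtained by freely adding duals to a
monoidal category.

The closest work to ours is on message passing, in the line of Cockett and
Pastro~\cite{cockett-pastro}. Our four rules for moves correspond to the four
corner cells of Nester's free cornering~\cite{nester}, and to the left and right
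``get'' and ``put'' rules of Nester and Voorneveld~\cite{nester-voorneveld}.
These authors give a confluent and terminating reduction for their calculus, and
Lemma~\ref{lem:cut} is a small instance of the same idea. Boisseau, Nester and
Rom\'an~\cite{cornering-optics} describe the cells of the free cornering with
one alternating boundary as combs. They also derive the familiar get/put form of
lenses in a cartesian category, which rests on the device we use to keep all
registers. Acyclic bijective wirings between polarized lists appear in Rom\'an's
thesis~\cite{roman} as polar shuffles. Our contribution is to combine these
ideas with the induction of Theorem~\ref{thm:main} into a proof of Mimram's
theorem. None of the results just mentioned is assumed.

\section{Algebraic structures}
\label{sec:alg}

\paragraph{Bialgebras.}
Given $\gamma:OO\to OO$, let $\gamma_{m,n}:O^mO^n\to O^nO^m$ be the grid of $mn$
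copies of $\gamma$ which crosses the first $m$ wires over the last $n$. For
instance, $\gamma_{2,1}=(\gamma O)\circ(O\gamma)$, and $\gamma_{0,n}$ is an
identity. The theory $\mathfrak R$ of \emph{qualitative bicommutative
bialgebras} has one atomic type $O$ and five generators
\[
  \mu:OO\to O,\quad \eta:I\to O,\quad \delta:O\to OO,\quad
  \varepsilon:O\to I,\quad \gamma:OO\to OO.
\]
Its relations are as follows.
\begin{itemize}
\item We have $\gamma\circ\gamma=OO$, and every generator $t:O^a\to O^b$ slides
  across a wire:
  \begin{equation}
    \label{eq:slide}
    \gamma_{b,1}\circ(tO)=(Ot)\circ\gamma_{a,1},\qquad
    \gamma_{1,b}\circ(Ot)=(tO)\circ\gamma_{1,a}.
  \end{equation}
  For $t=\gamma$, this is the Yang--Baxter equation.
\item $(O,\mu,\eta)$ is a monoid with $\mu\circ\gamma=\mu$, and
  $(O,\delta,\varepsilon)$ is a comonoid with $\gamma\circ\delta=\delta$.
\item The four bialgebra laws hold:
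  \[
    \delta\circ\mu=(\mu\mu)\circ(O\gamma O)\circ(\delta\delta),\quad
    \varepsilon\circ\mu=\varepsilon\varepsilon,\quad
    \delta\circ\eta=\eta\eta,\quad
    \varepsilon\circ\eta=I.
  \]
\item The bialgebra is qualitative: $\mu\circ\delta=O$.
\end{itemize}

\paragraph{Dual objects.}
Morphisms $\uu:I\to OP$ and $\cc:PO\to I$ make $P$ \emph{left dual} to $O$ when
they satisfy the \emph{zig-zag laws}
\begin{equation}
  \label{eq:zigzag}
  (O\cc)\circ(\uu O)=O,\qquad (\cc P)\circ(P\uu)=P.
\end{equation}
Nesting them gives $\uu_a:I\to O^aP^a$ and $\cc_b:P^bO^b\to I$. The \emph{mate}
of $t:O^a\to O^b$ is $t^*=(\cc_bP^a)\circ(P^btP^a)\circ(P^b\uu_a):P^b\to P^a$.

\begin{definition}[Mimram]
  \label{def:G}
  The theory $\mathfrak G$ has atomic types $O$ and $P$. It consists of the
  theory $\mathfrak R$ on $O$, two generators $\uu$ and $\cc$ subject
  to~\eqref{eq:zigzag}, and six more generators subject to
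  \[
    \begin{gathered}
      \mu^P=\delta^*,\quad \eta^P=\varepsilon^*,\quad \delta^P=\mu^*,\quad
      \varepsilon^P=\eta^*,\quad \gamma^P=\gamma^*,\\
      \gamma^{OP}=(\cc OP)\circ(P\gamma P)\circ(PO\uu):PO\to OP.
    \end{gathered}
  \]
\end{definition}

\noindent
In~\cite{mimram-lics}, the generators of $\mathfrak R$ carry a superscript $O$,
and $\uu,\cc$ are the duality morphisms $\eta^{OP},\varepsilon^{OP}$. We write
$\RR$ and $\GG$ for the categories generated by $\mathfrak R$ and $\mathfrak G$.
The last six generators are abbreviations, so $\GG$ is also generated by
$\mathfrak R$, $\uu$ and $\cc$, subject to~\eqref{eq:zigzag}.

\section{Presenting the category of relations}
\label{sec:rel}

We regard a relation $n\to m$ as a Boolean matrix with $m$ rows and $n$ columns.
Relations form a monoidal category $\Rel$ under matrix product and block sum.
The matrices
\[
  \mu=\begin{pmatrix}1&1\end{pmatrix},\qquad
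  \delta=\begin{pmatrix}1\\1\end{pmatrix},\qquad
  \gamma=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
together with the empty matrices $\eta:0\to1$ and $\varepsilon:1\to0$, satisfy
the relations of $\mathfrak R$. They define a monoidal functor $\RR\to\Rel$. The
next result is classical~\cite{lafont-diagrams,pirashvili,lack}. We prove it by
the usual matrix calculus, obtained from natural (co)monoid structures as in
Fox~\cite{fox}.

\begin{theorem}
  \label{thm:rel}
  The functor $\RR\to\Rel$ is an isomorphism.
\end{theorem}
\begin{proof}
  By~\eqref{eq:slide}, the family $\gamma_{m,n}$ is natural with respect to
  generators, hence to all morphisms. It satisfies the hexagon laws by
  construction, and $\gamma_{n,m}$ is inverse to $\gamma_{m,n}$. So $\RR$ is
  symmetric, and each $O^n$ has a componentwise commutative monoid structure
  $(\mu_n,\eta_n)$ and cocommutative comonoid structure
  $(\delta_n,\varepsilon_n)$.

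  Every generator is a homomorphism for both structures. For $\gamma$, this is
  naturality. The morphisms $\mu$ and $\eta$ are monoid homomorphisms by the
  commutative monoid laws, and comonoid homomorphisms by the bialgebra laws. The
  case of $\delta$ and $\varepsilon$ is dual. Hence every morphism is a
  homomorphism for both structures. The operations
  \[
    f+g=\mu_m\circ(fg)\circ\delta_n,\qquad 0=\eta_m\circ\varepsilon_n
  \]
  therefore make each $\RR(O^n,O^m)$ a commutative monoid, and composition
  preserves $+$ and $0$ in each argument.

  Let $\iota_j=\eta_{j-1}O\eta_{n-j}:O\to O^n$ and
  $\pi_j=\varepsilon_{j-1}O\varepsilon_{n-j}:O^n\to O$. Since
  $\varepsilon\circ\eta=I$, the composite $\pi_i\circ\iota_j$ is the identity if
  $i=j$ and is $0$ otherwise. The morphism $\iota_j\circ\pi_j$ is the identity
  on the $j$-th wire and $0$ on the others. Adding wire by wire gives
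  $\sum_j\iota_j\circ\pi_j=O^n$. So a morphism $f$ is determined by its entries
  $f_{ij}=\pi_i\circ f\circ\iota_j$, composition multiplies the arrays of
  entries, and the tensor product forms their block sum.

  The entries of generators and identities lie in $\{0,\mathrm{id}_O\}$. This
  set is closed under composition, and under sum because
  $\mathrm{id}_O+\mathrm{id}_O=\mu\circ\delta=\mathrm{id}_O$. It thus contains
  the entries of every morphism. The functor sends $0$ and $\mathrm{id}_O$ to
  the Boolean values $0$ and $1$, and $f_{ij}$ to the $(i,j)$ entry of the image
  of $f$, so it is faithful. It is full because a matrix $r$ is the image of
  $\sum_{r_{ij}=1}\iota_i\circ\pi_j$.
\end{proof}

Through $\Rel\cong\RR\to\GG$, every Boolean matrix gives a morphism
$O^n\to O^m$ of $\GG$, which we also call a \emph{matrix}. Every identity
between products and block sums of Boolean matrices then holds in $\GG$. We will
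make no other use of the bialgebra axioms.

\section{Games and strategies}
\label{sec:games}

A finite filiform game is a finite chain of polarized moves. We identify it with
a word over $\{O,P\}$, so that Mimram's ``before'' tensor is concatenation. The
\emph{moves} are the occurrences of letters. Given a source $A$ and a target
$B$, the \emph{inputs} are the moves $P$ of $A$ and the moves $O$ of $B$. The
other moves are \emph{outputs}. Inputs and outputs are respectively the Opponent
and Proponent moves of the game $A\multimap B$.

\begin{definition}
  A \emph{wiring} $\sigma:A\to B$ is a set of edges, each going from an input to
  an output. Its \emph{causal graph} has the moves of $A$ and $B$ as vertices.
  Its arrows are the edges of $\sigma$, together with an arrow from each move to
  the next move of the same word. A \emph{strategy} is a wiring whose causal
  graph is acyclic.
\end{definition}

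\noindent
The partial order $\leq_\sigma$ of~\cite{mimram-lics} is the reflexive closure
of the set of edges.

\paragraph{Composing wirings.}
The composite of $\sigma:A\to B$ and $\tau:B\to C$ has an edge from an input to
an output of $A\to C$ whenever a directed path of $\sigma\cup\tau$ leads from
the first to the second. Composition is associative, since both bracketings of a
triple composite record the paths in the union of the three wirings, as one sees
by cutting such a path at its visits to an interface. The identity joins the two
copies of each move, from the input to the output. The tensor product is
disjoint union, and it is functorial because a path stays within one summand. We
obtain a monoidal category $\Wir$, which is an instance of the Int construction
of Joyal, Street and Verity~\cite{jsv}.

As in~\cite{mimram-lics}, $\Games$ is the subcategory of $\Wir$ generated by the
strategies. We do not assume that strategies are closed under composition.

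\paragraph{Interpreting the theory.}
A wiring $O^n\to O^m$ is a set of edges from target moves to source moves. It is
thus a Boolean matrix, and such wirings compose as matrices do. This interprets
$\mathfrak R$ in $\Wir$. We interpret each of $\uu$ and $\cc$ by the single edge
from its first move to its second. The left-hand side of each zig-zag law is
then a single path between the two copies of a move, so~\eqref{eq:zigzag} holds.
We obtain a monoidal functor
\[
  \intp{-}:\GG\to\Wir
\]
which is the identity on objects. Composing with $\uu$ and $\cc$ as in
Definition~\ref{def:G} only moves the endpoints of edges from one side to the
other. All thirteen generators are therefore sent to the strategies drawn
in~\cite[Figure~1]{mimram-lics}.

\section{Presenting the category of games}
\label{sec:main}

\paragraph{A sequent calculus.}
We write $f:A\vdash_m B$ for a morphism $f:A\to O^mB$ of $\GG$, and call the
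first $m$ moves of its target the \emph{registers}. Such a morphism is
\emph{derivable} at this sequent if it can be obtained by the following rules,
where $r:O^n\to O^m$ is any matrix.
\[
  \begin{array}{c@{\qquad\quad}c}
    \dfrac{}{\mathrm{id}_I:I\vdash_0 I}\ \Ax
    &
    \dfrac{f:A\vdash_n B}{(rB)\circ f:A\vdash_m B}\ \Sub
    \\[4ex]
    \dfrac{f:A\vdash_m B}{Of:OA\vdash_{m+1}B}\ \OL
    &
    \dfrac{f:A\vdash_{m+1}B}{f:A\vdash_m OB}\ \OR
    \\[4ex]
    \dfrac{f:A\vdash_{m+1}B}{(\cc O^mB)\circ(Pf):PA\vdash_m B}\ \PL
    &
    \dfrac{f:A\vdash_m B}{(O^m\uu B)\circ f:A\vdash_{m+1}PB}\ \PR
  \end{array}
\]
Read upwards, \OR{} and \PL{} store an input in a new register, \OL{} and \PR{}
hand a register to an output, and \Sub{} recomputes the registers. There is no
rule for composition.

\begin{lemma}
  \label{lem:cut}
  If $f:A\vdash_m B$ and $g:B\vdash_n C$ are derivable, then so is
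  \[
    g*f=(O^mg)\circ f:A\vdash_{m+n}C.
  \]
\end{lemma}
\begin{proof}
  We use induction on the sum of the lengths of the two derivations. We write
  $f'$ and $g'$ for the premises of their last rules.

  Suppose first that one of the last rules leaves $B$ untouched. The interchange
  law and the functoriality of the tensor product give the following values for
  $g*f$:
  \[
    \begin{array}{ll@{\qquad}ll}
      \multicolumn{2}{l}{\text{last rule for $f$}}&
      \multicolumn{2}{l}{\text{last rule for $g$}}\\[.5ex]
      \Sub & (rO^nC)\circ(g*f') &
      \Sub & (O^mrC)\circ(g'*f)\\
      \OL & O(g*f') &
      \OR & g'*f\\
      \PL & (\cc O^{m+n}C)\circ\bigl(P(g*f')\bigr) &
      \PR & (O^{m+n-1}\uu C')\circ(g'*f),\ \text{where } C=PC'.
    \end{array}
  \]
  In each case, $g*f$ is obtained by the same rule from $g*f'$ or $g'*f$, which
  is derivable by induction.

  Otherwise, the last rule for $f$ is \Ax, \OR{} or \PR, and the last rule for
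  $g$ is \Ax, \OL{} or \PL. The word $B$ determines both.
  \begin{enumerate}
  \item If $B=I$, both rules are \Ax{} and $g*f=\mathrm{id}_I$.
  \item If $B=OB'$, then $f=f'$ and $g=Og'$, so
    $g*f=(O^{m+1}g')\circ f'=g'*f'$.
  \item If $B=PB'$, then interchange and the first zig-zag law give
    \begin{align*}
      g*f&=(O^m\cc O^nC)\circ(O^mPg')\circ(O^{m-1}\uu B')\circ f'\\
      &=(O^m\cc O^nC)\circ(O^{m-1}\uu O^{n+1}C)\circ(O^{m-1}g')\circ f'
      \;=\;g'*f'.
    \end{align*}
  \end{enumerate}
  In the last two cases, $g'*f':A\vdash_{m+n}C$ is derivable by induction.
\end{proof}

\begin{lemma}
  \label{lem:all}
  Every morphism $f:A\vdash_m B$ is derivable.
\end{lemma}
\begin{proof}
  We begin with $m=0$. If $f:A\vdash_0B$ is derivable, so is $Of$, by \OL{} and
  then \OR. So is $Pf$, since \PR{} followed by \PL{} gives
  $(\cc PB)\circ(P\uu B)\circ(Pf)$, which is $Pf$ by the second zig-zag law. In
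  particular, every identity $V\vdash_0V$ is derivable. Starting from it, we
  obtain
  \begin{itemize}
  \item $\uu V$, by \PR{} and then \OR;
  \item $\cc V$, by \OL{} and then \PL;
  \item $rV$ for a matrix $r:O^a\to O^b$, by $a$ uses of \OL, one of \Sub{} and
    $b$ uses of \OR.
  \end{itemize}
  So $UtV$ is derivable whenever $t$ is $\uu$, $\cc$ or a matrix. Every morphism
  is a composite of these, and Lemma~\ref{lem:cut} settles the case $m=0$.

  In general, $f$ is derivable at $A\vdash_0O^mB$, and the identity of $O^mB$ is
  derivable at $O^mB\vdash_mB$ by $m$ uses of \OL. Lemma~\ref{lem:cut} shows
  that $f$ is derivable at $A\vdash_mB$.
\end{proof}

\paragraph{Playing a first move.}
We identify a set $v$ of registers with a column matrix $v:O\to O^m$. Brackets
denote matrices placed side by side, and $1$ is the identity matrix of size $m$.
For $g:A\vdash_mB$, define
\begin{align*}
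  L_vg&=([v,1]B)\circ(Og)&&:\ OA\vdash_mB,\\
  R_vg&=([1,v]PB)\circ(O^m\uu B)\circ g&&:\ A\vdash_mPB.
\end{align*}
These operations send the registers in $v$ to a new first output, on the left or
on the right, and keep all the registers for $g$. We say that a pair $(A,B)$ is
\emph{reduced} if $A$ does not begin with $P$ and $B$ does not begin with $O$,
that is, if neither word begins with an input.

\begin{lemma}
  \label{lem:first}
  Let $f:A\vdash_mB$ with $(A,B)$ reduced. If $A=B=I$, then $f$ is the unique
  matrix $I\to O^m$. Otherwise, $f$ is of the form $L_vg$ or $R_vg$.
\end{lemma}
\begin{proof}
  Take a derivation of $f$, by Lemma~\ref{lem:all}. Merge its final uses of
  \Sub{} into a single one, with matrix $r$ (the identity if there are none).
  Since $(A,B)$ is reduced, the preceding rule is \Ax, \OL{} or \PR. It is \Ax{}
  exactly when $A=B=I$, and then $f=r$. Otherwise, let $f'$ be its premise.

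  For \OL, split off the first column: $r=[v,s]=[v,1]\circ(Os)$. Then
  \[
    f=(rB)\circ(Of')=L_v\bigl((sB)\circ f'\bigr).
  \]
  For \PR, with $B=PB'$ and $f':A\vdash_nB'$, split off the last column:
  $r=[s,v]=[1,v]\circ(sO)$. By interchange,
  \[
    f=(rPB')\circ(O^n\uu B')\circ f'=R_v\bigl((sB')\circ f'\bigr).\qedhere
  \]
\end{proof}

\begin{lemma}
  \label{lem:comm}
  For every $h:A\vdash_mB$ and all sets $v,w$ of registers, $L_vR_wh=R_wL_vh$.
\end{lemma}
\begin{proof}
  We have $[v,1]\circ(O[1,w])=[v,1,w]=[1,w]\circ([v,1]O)$ as matrices. By
  interchange, both sides of the statement are therefore equal to
  $([v,1,w]PB)\circ(O^{m+1}\uu B)\circ(Oh)$.
\end{proof}

\paragraph{Ready moves.}
Let $\sigma:A\to O^mB$ be a wiring. An output $z$ is \emph{ready} if it is the
first move of $A$ or of $B$, and every edge into $z$ starts at a register. We
then write $\sigma(z)$ for the set of those registers, and $\sigma\setminus z$
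for the wiring obtained by deleting $z$ and its edges.

By the definition of composition, $\intp{L_vg}$ is obtained from $\intp g$ by
putting a new move $x$ in front of the source, with an edge to $x$ from each
register in $v$. In other words,
\begin{equation}
  \label{eq:sem}
  \intp{L_vg}=\sigma\quad\Longleftrightarrow\quad
  x\text{ is ready in }\sigma,\quad\sigma(x)=v,\quad
  \intp g=\sigma\setminus x.
\end{equation}
The same equivalence holds for $R_v$, with $x$ replaced by the first move after
the registers in the target.

\begin{lemma}
  \label{lem:ready}
  Let $\sigma:A\to O^mB$ be a wiring.
  \begin{enumerate}
  \item If $z$ is ready, then $\sigma$ is a strategy if and only if
    $\sigma\setminus z$ is.
  \item If $\sigma$ is a strategy, $(A,B)$ is reduced and $AB\neq I$, then some
    move is ready.
  \end{enumerate}
\end{lemma}
\begin{proof}
  An arrow into a register can only come from the previous register, so no cycle
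  meets a register. Hence $\sigma$ is a strategy exactly when the restriction
  $\Gamma$ of its causal graph to the moves of $A$ and $B$ is acyclic. A ready
  move has no incoming arrow in $\Gamma$, which gives the first point. For the
  second, $\Gamma$ is finite, nonempty and acyclic, so some vertex has no
  incoming arrow. This vertex is the first move of $A$ or of $B$. It is an
  output because $(A,B)$ is reduced, and it is therefore ready.
\end{proof}

\begin{theorem}
  \label{thm:main}
  For all words $A$ and $B$, the map $\intp-$ is a bijection from $\GG(A,B)$
  onto the set of strategies $A\to B$. The monoidal category $\Games$ is thus
  presented by $\mathfrak G$.
\end{theorem}
\begin{proof}
  We prove by induction on $|A|+|B|$, for all $m$ at once, that $\intp-$ is a
  bijection from the morphisms $A\vdash_mB$ onto the strategies $A\to O^mB$.

  If $B=OB'$, the claim is the induction hypothesis for $A\vdash_{m+1}B'$.

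  If $A=PA'$, the rule \PL{} is a bijection from the morphisms $A'\vdash_{m+1}B$
  to the morphisms $A\vdash_mB$. Indeed, by~\eqref{eq:zigzag} it has the inverse
  $f\mapsto(Of)\circ(\uu A')$. On wirings, the same formula turns the first
  register into the first move of the source and keeps all edges. In either
  position this move has no incoming arrow, and the rest of the causal graph is
  unchanged. So strategies correspond to strategies, and the claim follows by
  induction.

  If $A=B=I$, there is exactly one morphism by Lemma~\ref{lem:first}. The only
  wiring is the empty one, and it is a strategy.

  There remains the case where $(A,B)$ is reduced and $AB\neq I$.

  \smallskip\noindent\emph{Every morphism denotes a strategy.}
  By Lemma~\ref{lem:first}, a morphism $f$ is of the form $L_vg$ or $R_vg$. The
  wiring $\intp g$ is a strategy by induction. Hence so is $\intp f$,
  by~\eqref{eq:sem} and Lemma~\ref{lem:ready}(1).

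  \smallskip\noindent\emph{Every strategy is denoted.}
  By Lemma~\ref{lem:ready}, a strategy $\sigma$ has a ready move $z$, and
  $\sigma\setminus z$ is a strategy. By induction,
  $\sigma\setminus z=\intp g$ for some $g$. By~\eqref{eq:sem}, $\sigma$ is then
  denoted by $L_{\sigma(z)}g$ or $R_{\sigma(z)}g$, according to the side of $z$.

  \smallskip\noindent\emph{It is denoted only once.}
  Suppose that $\intp f=\intp{f'}=\sigma$, and decompose $f$ and $f'$ by
  Lemma~\ref{lem:first}. If $f=L_vg$ and $f'=L_wg'$, then~\eqref{eq:sem} gives
  $v=w$ and $\intp g=\intp{g'}$. By induction $g=g'$, so $f=f'$. The same
  argument applies to two decompositions with $R$.

  Up to exchanging $f$ and $f'$, we are left with $f=L_vg$ and $f'=R_wg'$. The
  first moves $x$ of $A$ and $y$ of $B$ are then both ready in $\sigma$, with
  $\sigma(x)=v$ and $\sigma(y)=w$, and each stays ready when the other is
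  deleted. The wiring obtained by deleting both is a strategy by
  Lemma~\ref{lem:ready}(1), so by induction it equals $\intp h$ for some $h$.
  By~\eqref{eq:sem},
  \[
    \intp{R_wh}=\sigma\setminus x=\intp g,\qquad
    \intp{L_vh}=\sigma\setminus y=\intp{g'}.
  \]
  By induction, $g=R_wh$ and $g'=L_vh$. Lemma~\ref{lem:comm} now gives
  $f=L_vR_wh=R_wL_vh=f'$.

  \smallskip
  This completes the induction. Taking $m=0$, the monoidal functor $\intp-$ is
  faithful and its image consists exactly of the strategies. They therefore form
  a monoidal subcategory of $\Wir$, which is $\Games$, and $\intp-$ is a
  monoidal isomorphism $\GG\cong\Games$.
\end{proof}

\paragraph{Consequences.}
The two consequences drawn in~\cite{mimram-lics} follow. The first is contained
in the last lines of the proof.

\begin{corollary}
  The composite of two strategies is a strategy.
\end{corollary}

The second is definability, which is stated in~\cite{mimram-lics} for a
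sufficiently rich set of axioms. Here is a precise version. A formula $\Phi$
consists of a quantifier prefix and an atomic body, and its game $\intp\Phi$ is
the prefix with $\forall$ read as $O$ and $\exists$ as $P$. A cut-free proof is
interpreted by the wiring with an edge from an input to an output whenever the
eigenvariable of the former occurs in the witness of the latter.

\begin{corollary}
  Suppose that the language has a binary function symbol, and that any instance
  of the body of $\Phi$ entails any instance of the body of $\Psi$ by an axiom.
  Then every morphism $\intp\Phi\to\intp\Psi$ of $\Games$ interprets a cut-free
  proof of $\Phi\vdash\Psi$.
\end{corollary}
\begin{proof}
  The morphism is a strategy, so its moves can be listed in an order extending
  its causal graph. Build a proof from the root upwards, with one quantifier
  rule for each move in this order. For an input, choose a fresh eigenvariable.
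  For an output, choose as witness a term containing exactly the eigenvariables
  of the inputs with an edge to it, or an otherwise unused variable if there are
  none. Those inputs occur earlier in the list, so the side conditions on
  eigenvariables are met. An axiom closes the proof.
\end{proof}

\section{Conclusion}

The proof has three independent ingredients. The bialgebra axioms identify the
morphisms built from the generators of $\mathfrak R$ with Boolean matrices. The
zig-zag laws eliminate cuts, and so provide a first move on the syntactic side.
Acyclicity provides a first move on the semantic side. The two sides are matched
by induction, and the only overlap to resolve is that of Lemma~\ref{lem:comm}.
No equation about the bialgebra on $P$ or the mixed crossing has to be derived,
and no termination or confluence property has to be checked. We have used the
linear order of moves throughout, and do not address here the extension to
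formulas with connectives proposed in~\cite{mimram-lics}.

\end{document}
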